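\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}
\newcommand{\vt}{\,\|\,}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\init}{in}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
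\newtheorem{example}[thm]{Example}

\begin{document}

\title[Horn inequalities and comultiplication]
{Horn inequalities and the comultiplication\\ of double Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the vanishing problem for the dual Littlewood--Richardson
polynomials, the structure constants of the comultiplication of double
Schur functions. The polynomial attached to partitions $\la,\mu,\nu$ is
nonzero precisely when these partitions are the spectra of Hermitian
matrices with $A+B\le C$ and the lengths of the diagonals of the three
diagrams satisfy simple linear inequalities. This gives a polynomial time
test and a saturation theorem for dilations of diagrams; saturation for
the usual stretching fails. We also show that the Newton polytope of each
polynomial is saturated and is cut out by inequalities on sums of
consecutive exponents. For the specialization of Knutson and Lederer,
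nonvanishing is governed by three eigenvalue problems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:int}

Let $a=(a_i)_{i\in\ZZ}$ be a sequence of variables. Two families of
structure constants are attached to the double Schur functions
$s_\la(x\vt a)$. Their products give the Littlewood--Richardson
polynomials $c_{\la\mu}^{\,\nu}(a)$ of equivariant Schubert calculus.
Their coproducts give the {\it dual Littlewood--Richardson polynomials\/}
of Molev~\cite{m:cr},
\[
\Delta\, s_\nu(x\vt a)=\sum_{\la,\mu}\wh c_{\la\mu}^{\,\nu}(a)\,
s_\la(x\vt a)\otimes s_\mu(x\vt a),
\]
which are also the multiplication constants of the dual Schur functions
$\wh s_\la(x\vt a)$. For $|\nu|=|\la|+|\mu|$ both families reduce to the
Littlewood--Richardson coefficients $c_{\la\mu}^{\,\nu}$.

By the work of Klyachko~\cite{k:sb} and Knutson and Tao~\cite{kt:hm},
$c_{\la\mu}^{\,\nu}$ is nonzero exactly when $\la,\mu,\nu$ are the spectra
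of Hermitian matrices with $A+B=C$. Anderson, Richmond and
Yong~\cite{ary:eh} extended this theorem to the first family:
$c_{\la\mu}^{\,\nu}(a)\ne0$ if and only if $\nu$ contains $\la$ and $\mu$
and there are matrices with these spectra such that $A+B\ge C$. A
polynomial time test followed in \cite{ary:vl}, and Chen, Fan, Xiong and
Yao~\cite{cfxy:nv} treated products involving two sequences of
parameters. The eigenvalue problem with an inequality had been solved by
Friedland~\cite{f:fi} and Fulton~\cite{f:em}.

For the second family, two formulas were given in \cite{m:cr}. Both
involve cancellations, and Remark~4.7 of that paper asks about the
positivity properties of these polynomials. Lam, Lee and
Shimozono~\cite{lls:bs} proved an analogue of Graham's
theorem~\cite{g:pe}. In our conventions it says that
$\wh c_{\la\mu}^{\,\nu}(a)$ is a polynomial with nonnegative coefficients
in the differences $a_j-a_i$ with $i\prec j$, where
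\begin{equation}\label{order}
1\prec2\prec3\prec\cdots\prec-2\prec-1\prec0.
\end{equation}
Another proof, based on direct sums of subspaces, is due to
Anderson~\cite{a:if}.

Our main result determines when this polynomial is nonzero. Let
$d_k(\la)$ be the number of boxes $(i,j)$ of $\la$ with $j-i=k$. We prove
that $\wh c_{\la\mu}^{\,\nu}(a)\ne0$ if and only if there exist Hermitian
matrices with spectra $\la,\mu,\nu$ satisfying
\begin{equation}\label{eig}
A+B\le C,
\end{equation}
and for all $k\in\ZZ$
\begin{equation}\label{diag}
d_k(\nu)\le\min\big\{d_k(\la)+d_0(\mu),\ d_0(\la)+d_k(\mu)\big\}.
\end{equation}
Theorem~\ref{thm:main} gives a criterion for products of any number of
dual Schur functions. In particular, it identifies the nonzero Kostka-type
polynomials of \cite{m:cr}.

It follows that the vanishing of $\wh c_{\la\mu}^{\,\nu}(a)$ can be
decided in polynomial time. The criterion also shows which form saturation
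takes here. Nonvanishing is unaffected if every box of the three diagrams
is replaced by an $N\times N$ square, whereas the corresponding statement
for $N\la,N\mu,N\nu$ is false.

We then turn to individual monomials. Write $\wh c_{\la\mu}^{\,\nu}(a)$ in
terms of the differences of parameters which are adjacent in the order
\eqref{order}. We show that the exponents which occur are all the lattice
points of a polytope defined by the total degree and by lower bounds for
sums of consecutive coordinates. The same method decides the vanishing of
the structure constants in the one-parameter homology ring of Knutson and
Lederer~\cite{kl:kt}. There \eqref{diag} gives way to the bound
$d_0(\nu)\le d_0(\la)+d_0(\mu)$ and two more eigenvalue problems, one on
each side of the main diagonal, whose inequalities are opposite to
\eqref{eig}.

The proofs rest on a realization of each nonzero polynomial as a multiple
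of the multidegree of an irreducible affine variety. As in \cite{a:if} and
\cite{kl:kt}, we embed a product of Schubert varieties in a larger
Grassmannian. The flags whose Schubert variety of type $\nu$ meets this
product form a variety $D$, and we study $D$ near one particular flag.
Condition \eqref{eig} ensures that $D$ has the expected dimension; for this
step we use the tangent space method of Belkale~\cite{b:gp}. Condition
\eqref{diag} says that $D$ passes through the chosen flag.

These results concern the support of the comultiplication. We do not
obtain the cancellation-free rule also requested in
\cite[Remark~4.7]{m:cr}, and the bounds defining the Newton polytope are
given as codimensions rather than by a closed formula.

\section{Dual Schur functions and Grassmannians}\label{sec:pre}

\subsection{Diagrams and their diagonals}

Partitions are identified with their diagrams, and $\la'$ is the conjugate
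of $\la$. We have $d_k(\la')=d_{-k}(\la)$. As $k$ runs through
$0,1,2,\dots$, the number $d_{-k}(\la)$ drops by $0$ or $1$ at each step.

Throughout the paper $\bla=(\la^{(1)},\dots,\la^{(p)})$ is a tuple of
partitions with $p\ge1$, and $\bla'$ is the tuple of their conjugates. By
a {\it constituent\/} of $\bla$ we mean a partition $\ga$ such that the
Schur function $s_\ga$ occurs in $s_{\la^{(1)}}\cdots s_{\la^{(p)}}$.
Inclusions of tuples are understood componentwise.

\begin{lem}\label{lem:pieri}
A partition contains a constituent of $\bla$ if and only if it is a
constituent of some tuple containing $\bla$. It is contained in a
constituent of $\bla$ if and only if it is a constituent of some tuple
contained in $\bla$.
\end{lem}

\begin{proof}
Expand $s_1^k\,s_{\la^{(1)}}\cdots s_{\la^{(p)}}$ by the Pieri rule in two
ways: apply $s_1^k$ to the whole product, or distribute it arbitrarily
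among the factors. This proves the first claim. For the second, use the
adjoint of multiplication by $s_1$, which is a derivation and removes one
box.
\end{proof}

\subsection{Double and dual Schur functions}

We use the notation of \cite{m:cr}. The double Schur functions form a
$\QQ[a]$-basis of the polynomial ring in the elements
$p_k(x\vt a)=\sum_{i\ge1}(x_i^k-a_i^k)$, $k\ge1$, and these generators are
primitive for $\Delta$. Define $\wh c_\bla^{\,\nu}(a)$ by means of the
iterated comultiplication,
\[
\Delta^{(p-1)}s_\nu(x\vt a)=\sum_\bla\wh c_\bla^{\,\nu}(a)\,
s_{\la^{(1)}}(x\vt a)\otimes\dots\otimes s_{\la^{(p)}}(x\vt a).
\]
By \cite[Theorem~4.3]{m:cr}, an equivalent definition is
\begin{equation}\label{prod}
\wh s_{\la^{(1)}}(x\vt a)\cdots\wh s_{\la^{(p)}}(x\vt a)
=\sum_\nu\wh c_\bla^{\,\nu}(a)\,\wh s_\nu(x\vt a).
\end{equation}
The polynomial $\wh c_\bla^{\,\nu}(a)$ is homogeneous of degree
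$|\nu|-|\bla|$, where $|\bla|=\sum_r|\la^{(r)}|$. In degree zero it is the
coefficient of $s_\nu$ in the product of ordinary Schur functions.

We need two more facts from \cite{m:cr}. The first is contained in
Theorems~3.17 and~3.20 there, and the second in Corollary~5.6.
\begin{itemize}
\item[(M1)] The expansion of $\wh s_\la(x\vt a)$ in the $s_\ga(x)$, and
that of $s_\la(x)$ in the $\wh s_\ga(x\vt a)$, involve only partitions
$\ga\supseteq\la$.
\item[(M2)] Suppose that $\nu$ fits in the $m\times m$ square. When
$s_\nu(x\vt a)$ is written as a polynomial in the $p_k(x\vt a)$, its
coefficients involve only $a_{1-m},\dots,a_m$.
\end{itemize}

\subsection{Schubert varieties}

Fix $\bla$ and $\nu$, and choose $m\ge1$ so that all these diagrams fit in
the $m\times m$ square. Let $V$ be the complex vector space with basis
$e_{1-m},\dots,e_m$. The diagonal torus $T$ acts on $e_i$ with weight
$a_i$. Write $V_{\le k}$ and $V_{>k}$ for the spans of the $e_i$ with
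$i\le k$ and $i>k$, and put $V_-=V_{\le0}$, $V_+=V_{>0}$. An operator is
{\it upper triangular\/} if it preserves all $V_{\le k}$, and {\it lower
triangular\/} if it preserves all $V_{>k}$.

For a diagram $\la$ in the square, consider the point of $\Gr(m,V)$
spanned by the vectors $e_{\la'_j-j+1}$, $1\le j\le m$. Let $X_\la$ and
$X^\la$ be the closures of its orbits under the upper and lower triangular
groups. They have dimension $|\la|$ and codimension $|\la|$, respectively,
and consist of the subspaces $S$ such that for $0\le k\le m$
\begin{align}
X_\la:\quad&\dim(S\cap V_{\le k})\ge m-d_{-k}(\la),\notag\\
&\dim(S\cap V_{\le-k})\ge m-k-d_k(\la);\label{xlow}\\
X^\la:\quad&\dim(S\cap V_{>k})\ge d_{-k}(\la),\qquad
\codim(S+V_{>-k})\ge d_k(\la).\notag
\end{align}
Let $x=(x_1,\dots,x_m)$ be the equivariant Chern roots of $V/S$. It is
standard that in $T$-equivariant cohomology
\begin{equation}\label{giam}
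[X^\la]=s_\la(x\vt a),\qquad\int_{X_\la}s_\mu(x\vt a)=\delta_{\la\mu};
\end{equation}
see \cite{kt:pe}. The second relation holds for every $\mu$, because
$s_\mu(x\vt a)$ represents zero if $\mu$ does not fit in the square.

\subsection{Multidegrees}\label{subsec:mult}

Let $T$ act diagonally on a coordinate space $\Si$. The {\it
multidegree\/} of an irreducible closed $T$-stable subvariety
$C\subseteq\Si$ is its class $[C]$ in
$H_T^*(\Si)=\ZZ[a_{1-m},\dots,a_m]$. Let $\pp$ be the ideal of $C$ and fix
a term order. The zero set of the initial ideal $\init\pp$ is a union of
coordinate subspaces $L$, all of dimension $\dim C$ by \cite{ks:ic}, and
\begin{equation}\label{mult}
[C]=\sum_L m_L\prod_{\text{weights $\chi$ of }\Si/L}\chi
\end{equation}
with positive integers $m_L$; see \cite[Chapter~8]{ms:cc}. In particular,
$[C]\ne0$ whenever the weights of $\Si$ lie in an open half-space.

\section{Dual Littlewood--Richardson polynomials as multidegrees}
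\label{sec:geo}

\subsection{An incidence variety}

Put $W=V^{\oplus p}$ and $W_\pm=V_\pm^{\oplus p}$, with $T$ acting in the
same way on all summands. Taking direct sums of subspaces, we regard
\[
Y=X_{\la^{(1)}}\times\dots\times X_{\la^{(p)}}
\]
as a subvariety of $\Gr(pm,W)$. Let $\Fc$ be the variety of partial flags
\[
E=(E_m\subset E_{m-1}\subset\dots\subset E_{-m})\quad\text{in $W$},
\qquad\dim E_k=pm-k.
\]
For $E\in\Fc$ the conditions
\begin{equation}\label{omega}
\dim(y\cap E_k)\ge d_{-k}(\nu),\qquad\codim(y+E_{-k})\ge d_k(\nu),
\qquad0\le k\le m,
\end{equation}
on $y\in\Gr(pm,W)$ define a Schubert variety $\Om_\nu(E)$ of codimension
$|\nu|$. We single out the $T$-fixed flag $E^\circ$ given for
$0\le k\le m$ by
\begin{align*}
E^\circ_k&=\{(w_1,\dots,w_p)\in W_+\mid w_1+\dots+w_p\in V_{>k}\},\\
E^\circ_{-k}&=W_+\oplus\{(u,\dots,u)\mid u\in V_-\cap V_{>-k}\}.
\end{align*}
Finally, set
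\[
Z_\nu=\{(y,E)\in Y\times\Fc\mid y\in\Om_\nu(E)\},
\]
and let $\pi_\nu:Z_\nu\to\Fc$ be the projection and $D$ its image. The
variety $Z_\nu$ is a locally trivial bundle over $Y$ whose fibre is a
Schubert variety in $\Fc$. Hence $Z_\nu$ and $D$ are irreducible
projective varieties.

\begin{prop}\label{prop:push}
The polynomial $\wh c_\bla^{\,\nu}(a)$ is the restriction of the
equivariant class $(\pi_\nu)_*[Z_\nu]$ to the point $E^\circ$.
\end{prop}

\begin{proof}
The subvariety of $\Gr(pm,W)\times\Fc$ defined by \eqref{omega} is stable
under $GL(W)$, so it is a fibre bundle over each factor. Its class
therefore cuts out $[Z_\nu]$ on $Y\times\Fc$ and $[\Om_\nu(E^\circ)]$ on
the fibre over $E^\circ$. Thus the restriction in question equals
$\int_Y[\Om_\nu(E^\circ)]$.

Extend $E^\circ$ to a complete $T$-stable flag, and let $b_i$ be the
weight of $E^\circ_{i-1}/E^\circ_i$. By \eqref{giam} applied to $W$, we
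have $[\Om_\nu(E^\circ)]=s_\nu(x\vt b)$, where $x$ now denotes the Chern
roots of $W/y$. Observe that $b_i=a_i$ for $1-m\le i\le m$, and that
$b_1,\dots,b_{pm}$ are the weights of $E^\circ_0=W_+$. On $Y$ we get
\[
p_k(x\vt b)=p_k(x^{(1)}\vt a)+\dots+p_k(x^{(p)}\vt a),
\]
where $x^{(r)}$ are the Chern roots on the $r$-th factor. By (M2), the
restriction of $s_\nu(x\vt b)$ to $Y$ is represented by
$\Delta^{(p-1)}s_\nu(x\vt a)$. It remains to integrate using \eqref{giam}.
\end{proof}

\subsection{A slice with positive weights}

Let $H$ be the group of tuples $(h_1,\dots,h_p)$ of invertible upper
triangular operators on $V$ such that $h_1$ is unitriangular. It acts on
$W$ and preserves $Y$, and hence it preserves $D$.

Let $\Si$ be the affine space of the following data:
\begin{itemize}
\item a linear map $\Phi:W_+\to W_-$ whose $p$ diagonal blocks
$V_+\to V_-$ vanish;
\item lower unitriangular operators $M_1,\dots,M_p$ on $V_+$ and
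$N_1,\dots,N_p$ on $V_-$, with $M_1=1$ and $N_1=1$.
\end{itemize}
The free matrix entries serve as coordinates on $\Si$, and $T$ acts by
conjugation. An entry taking $e_i$ to $e_j$ has weight $a_j-a_i$. Here
$j\le0<i$ for $\Phi$, while $0<i<j$ for $M_r$ and $i<j\le0$ for $N_r$.
Therefore
\begin{equation}\label{weights}
\text{every weight of $\Si$ has the form $a_j-a_i$ with $i\prec j$.}
\end{equation}
We map $\Si$ to $\Fc$ by setting, for $0\le k\le m$,
\begin{equation}\label{slice}
\begin{aligned}
E_k&=\{w+\Phi w\mid w\in W_+,\ M_1w_1+\dots+M_pw_p\in V_{>k}\},\\
E_{-k}&=E_0\oplus\{(N_1u,\dots,N_pu)\mid u\in V_-\cap V_{>-k}\}.
\end{aligned}
\end{equation}
This map is $T$-equivariant and takes the origin to $E^\circ$. It is
injective, since $\Phi$, the $M_r$ and the $N_r$ are determined by $E_0$,
$E_m$ and $E_{-m}\cap W_-$, respectively.

\begin{lem}\label{lem:open}
The action map $H\times\Si\to\Fc$ is an open embedding.
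\end{lem}

\begin{proof}
We have $\dim H=2pm^2+(p-2)m$ and $\dim\Si=(p^2-1)m^2-(p-1)m$. Their sum
is
\[
(p^2+2p-1)m^2-m=\binom{2pm}2-2\binom{(p-1)m}2=\dim\Fc.
\]
An injective morphism of smooth irreducible complex varieties of equal
dimension is an open embedding. So it suffices to show that
$hE=\widetilde E$ with $E,\widetilde E\in\Si$ forces $h=1$.

Let $h_r^\pm$ be the diagonal blocks of $h_r$ on $V_\pm$, and let
$g_r:V_+\to V_-$ be its remaining block. Omitting the subscript will mean
taking the direct sum over $r$. The subspace $hE_0$ is the graph of
\begin{equation}\label{graph}
(g+h^-\Phi)(h^+)^{-1}.
\end{equation}
The diagonal blocks of this map are $g_r(h_r^+)^{-1}$, and so $g=0$.

Now project $hE_k=\widetilde E_k$ to $W_+$ and intersect with the first
summand. We find that $h_1^+$ preserves all $V_{>k}$. Being upper
unitriangular, it is the identity. The case $k=m$ then gives
$M_r(h_r^+)^{-1}=\widetilde M_r$ for all $r$. Thus $h_r^+$ is both upper
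triangular and lower unitriangular, so $h_r^+=1$.

Similarly, intersect $hE_{-k}=\widetilde E_{-k}$ with $W_-$ and project to
the first summand to get $h_1^-=1$. The case $k=m$ gives
$h_r^-N_r=\widetilde N_r$, whence $h_r^-=1$.
\end{proof}

From now on we view $\Si$ as a subvariety of $\Fc$ and put
$D_\Si=D\cap\Si$. We call $\pi_\nu$ {\it generically finite\/} if
$\dim D=\dim Z_\nu$, and then write $\deg\pi_\nu$ for the degree of
$Z_\nu\to D$.

\begin{thm}\label{thm:geo}
The polynomial $\wh c_\bla^{\,\nu}(a)$ is nonzero if and only if $\pi_\nu$
is generically finite and $E^\circ\in D$. In this case $D_\Si$ is
irreducible and
\begin{equation}\label{geo}
\wh c_\bla^{\,\nu}(a)=\deg\pi_\nu\cdot[D_\Si].
\end{equation}
\end{thm}

\begin{proof}
The class $(\pi_\nu)_*[Z_\nu]$ equals $\deg\pi_\nu\cdot[D]$ if $\pi_\nu$
is generically finite, and is zero otherwise. The restriction of $[D]$ to
a fixed point outside $D$ vanishes. So both conditions are necessary by
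Proposition~\ref{prop:push}.

Suppose that they hold. As $D$ is $H$-stable, its intersection with the
open set $H\times\Si$ is $H\times D_\Si$. This is a nonempty open subset
of $D$, so $D_\Si$ is irreducible. The projection $H\times\Si\to\Si$ is
$T$-equivariant, and on $H\times\Si$ the class $[D]$ is the pullback of
$[D_\Si]$. Restricting to $E^\circ$ gives \eqref{geo}. The right hand side
is nonzero by \eqref{mult} and \eqref{weights}.
\end{proof}

\begin{remark}
Formulas \eqref{mult} and \eqref{geo} recover the positivity of these
polynomials proved in \cite{a:if} and \cite{lls:bs}.
\end{remark}

\section{Nonvanishing criterion}\label{sec:non}

\subsection{Generic finiteness}

\begin{prop}\label{prop:fin}
If $\nu$ contains a constituent of $\bla$, then $\pi_\nu$ is generically
finite.
\end{prop}

\begin{proof}
Let $\ga\subseteq\nu$ be a constituent. Then $\wh c_\bla^{\,\ga}(a)$ is a
positive integer, and so $\pi_\ga$ is generically finite by
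Theorem~\ref{thm:geo}. We will compare the differentials of $\pi_\ga$ and
$\pi_\nu$. In doing so we may replace $\Fc$ by the variety of complete
flags in $W$, since base change by a fibre bundle does not affect generic
finiteness.

Put $n=pm$. A complete flag $E$ induces complete flags $y_\bullet$ on $y$
and $q_\bullet$ on $W/y$, which we index by dimension. If $y$ lies in the
open Schubert cell $\Om_\nu^\circ(E)$, then
\begin{equation}\label{tang}
T_y\Om_\nu^\circ(E)=\{\phi\in\Hom(y,W/y)\mid
\phi(y_j)\subseteq q_{n-\nu'_j}\text{ for all }j\};
\end{equation}
see \cite{b:gp}. The pairs $(y,E)$ such that $y$ is a smooth point of $Y$
lying in $\Om_\nu^\circ(E)$ form a smooth dense open subset of $Z_\nu$. At
such a pair the kernel of $d\pi_\nu$ is $T_yY\cap T_y\Om_\nu^\circ(E)$.
As the characteristic is zero, $\pi_\nu$ is generically finite if and only
if this intersection vanishes for at least one such pair.

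Choose a pair $(y,E)$ with this property for $\ga$. The stabilizer of $y$
in $GL(W)$ maps onto $GL(y)\times GL(W/y)$. Hence there is a flag
$\widetilde E$ with $y\in\Om_\nu^\circ(\widetilde E)$ which induces the
same flags $y_\bullet$ and $q_\bullet$ as $E$. Since $\nu'_j\ge\ga'_j$,
formula \eqref{tang} gives
$T_y\Om_\nu^\circ(\widetilde E)\subseteq T_y\Om_\ga^\circ(E)$. So the
smaller space also meets $T_yY$ trivially.
\end{proof}

\subsection{Split flags}

Let $\Fc_0\subset\Fc$ consist of the flags with $E_0=W_+$. Identify the
dual space of $V_-$ with $V_+$ by $e_{1-i}^*\mapsto e_i$. For $E\in\Fc_0$
let $E_k^*\subseteq W_+$ be the annihilator of $E_{-k}\cap W_-$. Such a
flag amounts to two independent descending chains $(E_k)$ and $(E_k^*)$ in
$W_+$, where $0\le k\le m$ and the $k$-th members have codimension $k$.
For $E^\circ$ the two chains coincide.

Given a diagram $\la$ with $d=d_0(\la)$, introduce the Schubert variety
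\[
\Ac_\la=\{A\in\Gr(d,V_+)\mid
\dim(A\cap V_{\le k})\ge d-d_{-k}(\la)\text{ for }0\le k\le m\}.
\]
We say that a chain $(E_k)$ is {\it admissible\/} for $(\bla,\nu)$ if
there exist $A_r\in\Ac_{\la^{(r)}}$ with
\begin{equation}\label{adm}
\dim\big((A_1\oplus\dots\oplus A_p)\cap E_k\big)\ge d_{-k}(\nu),
\qquad0\le k\le m.
\end{equation}

\begin{lem}\label{lem:split}
A flag $E\in\Fc_0$ belongs to $D$ if and only if $(E_k)$ is admissible for
$(\bla,\nu)$ and $(E_k^*)$ is admissible for $(\bla',\nu')$.
\end{lem}

\begin{proof}
The one-parameter subgroup of $T$ which scales $V_-$ and fixes $V_+$
preserves the projective variety $Y\cap\Om_\nu(E)$. So this variety is
nonempty exactly when it has a fixed point.

A fixed point $S$ of $\Gr(m,V)$ is described by two subspaces $A,A^*$ of
$V_+$ of equal dimension: $A=S\cap V_+$, and $A^*$ is the annihilator of
$S\cap V_-$. By \eqref{xlow}, $S$ lies in $X_\la$ if and only if for
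$0\le k\le m$
\begin{equation}\label{fix}
\dim A/(A\cap V_{\le k})\le d_{-k}(\la),\qquad
\dim A^*/(A^*\cap V_{\le k})\le d_{-k}(\la').
\end{equation}
For a direct sum of $p$ such points, \eqref{omega} becomes \eqref{adm}
together with its analogue for the $A_r^*$, the $E_k^*$ and $\nu'$. This
proves sufficiency.

For necessity, note that \eqref{adm} persists when the $A_r$ are enlarged.
So we only need to check that a subspace $A$ satisfying \eqref{fix} is
contained in a member of $\Ac_\la$; the same then applies to $A^*$ and
$\la'$. The case $k=0$ gives $\dim A\le d=d_0(\la)$. Choose $l$ so that
$A+\langle e_1,\dots,e_l\rangle$ has dimension $d$. For this subspace the
dimension in \eqref{fix} is unchanged if $k\ge l$, and equals
$d-k\le d_{-k}(\la)$ if $k<l$.
\end{proof}

Set
\[
s=\sum_{r=1}^pd_0(\la^{(r)}),\qquad
\rho_k=\max_{1\le r\le p}\big(d_0(\la^{(r)})-d_k(\la^{(r)})\big),
\quad k\in\ZZ.
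\]

\begin{prop}\label{prop:base}
The flag $E^\circ$ belongs to $D$ if and only if $d_k(\nu)\le s-\rho_k$
for all $k\in\ZZ$.
\end{prop}

\begin{proof}
The inequalities are automatic for $|k|>m$. By Lemma~\ref{lem:split} and
conjugation, it is enough to show that $(E_k^\circ)$ is admissible for
$(\bla,\nu)$ if and only if $d_{-k}(\nu)\le s-\rho_{-k}$ for
$0\le k\le m$.

For this chain the left hand side of \eqref{adm} equals $s-t_k$, where
$t_k$ is the dimension of the image of $A_1+\dots+A_p$ in $V_+/V_{>k}$.
Each $A_r\cap V_{\le k}$ embeds in this image, so $t_k\ge\rho_{-k}$. It
remains to attain equality for all $k$ at once.

The sequence $\rho_0,\rho_{-1},\dots,\rho_{-m}$ rises from $0$ to
$\max_rd_0(\la^{(r)})$ in steps of $0$ or $1$. Let $k_1<k_2<\cdots$ be the
values of $k\ge1$ for which $\rho_{-k}>\rho_{-k+1}$, and let $A_r$ be
spanned by the $e_{k_i}$ with $i\le d_0(\la^{(r)})$. Then
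\[
\dim(A_r\cap V_{\le k})=\min\{d_0(\la^{(r)}),\rho_{-k}\}
\ge d_0(\la^{(r)})-d_{-k}(\la^{(r)}),
\]
so that $A_r\in\Ac_{\la^{(r)}}$. The sum of the $A_r$ is spanned by all
the $e_{k_i}$, whence $t_k=\rho_{-k}$.
\end{proof}

\begin{thm}\label{thm:main}
The polynomial $\wh c_\bla^{\,\nu}(a)$ is nonzero if and only if the
following two conditions hold:
\begin{itemize}
\item[(i)] $\nu$ contains a constituent of $\bla$;
\item[(ii)] for all $k\in\ZZ$ and $r=1,\dots,p$,
\[
d_k(\nu)\le d_k(\la^{(r)})+\sum_{l\ne r}d_0(\la^{(l)}).
\]
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:base}, condition (ii) means that $E^\circ\in D$.
Theorem~\ref{thm:geo} and Proposition~\ref{prop:fin} now show that (ii) is
necessary and that (i) and (ii) together are sufficient.

To see that (i) is necessary, expand each factor in \eqref{prod} in
ordinary Schur functions, multiply, and return to the dual Schur
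functions. By (M1), $\wh s_\nu(x\vt a)$ can appear only if $\nu$ contains
a constituent of a tuple containing $\bla$. This implies (i) by
Lemma~\ref{lem:pieri}.
\end{proof}

The Kostka-type polynomial $K_{\nu\mu}(a)$ of \cite[Section~5.2]{m:cr} is
the coefficient of $\wh s_\nu(x\vt a)$ in the product of the
$\wh s_{(\mu_r)}(x\vt a)$.

\begin{cor}\label{cor:kostka}
Let $\mu$ have exactly $p\ge1$ nonzero parts. Then $K_{\nu\mu}(a)\ne0$ if
and only if $\nu_p<\mu_p+p$, $\nu_{p+1}<p$, and
\[
\nu_1+\dots+\nu_i\ge\mu_1+\dots+\mu_i,\qquad i=1,\dots,p.
\]
\end{cor}

\begin{proof}
The constituents are the partitions of $|\mu|$ which dominate $\mu$. If
the displayed inequalities hold, then the first $|\mu|$ boxes of $\nu$,
read by rows, form such a partition. Conversely, they hold whenever $\nu$
contains one. Condition (ii) says that $d_k(\nu)\le p$ for $0\le k<\mu_p$
and $d_k(\nu)<p$ for all other $k$. This means that the boxes $(p+1,p)$
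and $(p,\mu_p+p)$ lie outside $\nu$.
\end{proof}

\begin{example}\label{ex:square}
The terms of $\wh s_{(1)}(x\vt a)^2$ are indexed by the hooks with at
least two boxes and by the diagrams $(k,2,1^l)$ with $k\ge2$, $l\ge0$.
This agrees with the terms of size at most four computed in
\cite[Example~5.10]{m:cr}; for instance,
$\wh c_{(1)(1)}^{\,(2,2)}(a)=(a_0-a_1)^2$. The diagram $\nu=(3,3)$
satisfies (i), but it does not occur because $d_1(\nu)=2$.
\end{example}

\subsection{Eigenvalues and saturation}

Now take $p=2$, so that condition (ii) is \eqref{diag}. For a subset
$I=\{i_1<\dots<i_l\}$ of $\{1,\dots,n\}$ put
$\tau(I)=(i_l-l,\dots,i_1-1)$. Call $(I,J,K)$ a {\it Horn triple\/} if the
three subsets have the same size $l$, $1\le l\le n$, and
$c_{\tau(I)\tau(J)}^{\,\tau(K)}\ne0$. We use the following theorem of
Fulton~\cite{f:em}, which builds on \cite{f:fi}, \cite{k:sb} and
\cite{kt:hm}. For partitions $\al,\be,\eta$ with at most $n$ parts, these
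conditions are equivalent:
\begin{itemize}
\item[(F1)] there are Hermitian $n\times n$ matrices $A,B,C$ with spectra
$\al,\be,\eta$ such that $C\le A+B$;
\item[(F2)] $\sum_{k\in K}\eta_k\le\sum_{i\in I}\al_i+\sum_{j\in J}\be_j$
for all Horn triples;
\item[(F3)] $\eta$ is a constituent of a pair contained in $(\al,\be)$.
\end{itemize}

\begin{thm}\label{thm:horn}
For partitions $\la,\mu,\nu$ with at most $n$ parts the following are
equivalent:
\begin{itemize}
\item[(a)] $\wh c_{\la\mu}^{\,\nu}(a)\ne0$;
\item[(b)] inequalities \eqref{diag} hold, and there are Hermitian
$n\times n$ matrices $A,B,C$ with spectra $\la,\mu,\nu$ such that
$A+B\le C$;
\item[(c)] inequalities \eqref{diag} hold, and for all Horn triples
\[
\sum_{k\in K}\nu_{n+1-k}\ge
\sum_{i\in I}\la_{n+1-i}+\sum_{j\in J}\mu_{n+1-j}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Choose an integer $L$ exceeding all parts. Let $\la^\vee,\mu^\vee$ be the
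complements of $\la,\mu$ in the $n\times L$ rectangle, and $\nu^\vee$ the
complement of $\nu$ in the $n\times2L$ rectangle. Taking these complements
reverses inclusions. It also preserves Littlewood--Richardson
coefficients, by duality for $GL_n$-modules. By Lemma~\ref{lem:pieri},
condition (i) of Theorem~\ref{thm:main} is therefore (F3) for
$(\la^\vee,\mu^\vee,\nu^\vee)$. Conditions (F1) and (F2) for this triple
turn into those in (b) and (c) when we pass to the matrices $L-A$, $L-B$
and $2L-C$.
\end{proof}

\begin{cor}
Whether $\wh c_{\la\mu}^{\,\nu}(a)$ vanishes can be decided in
deterministic polynomial time, with the parts written in binary.
\end{cor}

\begin{proof}
The eigenvalue condition in (b) holds if and only if some sum $A+B$ has
spectrum $\ga$ with $\ga_i\le\nu_i$ for all $i$. The triples of spectra of
$A$, $B$ and $A+B$ are the boundary values of real hives \cite{kt:hm}. So
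this is a linear feasibility problem with $O(n^2)$ variables and
constraints. Each of the functions $k\mapsto d_k$ in \eqref{diag} changes
value at no more than $2n$ places, which are read off from the Frobenius
coordinates. Hence only $O(n)$ of those inequalities need checking.
\end{proof}

Let $\la^{[N]}$ be the diagram obtained from $\la$ by replacing each box
with an $N\times N$ square.

\begin{cor}\label{cor:sat}
For any $N\ge1$,
\[
\wh c_{\la\mu}^{\,\nu}(a)\ne0\qquad\text{if and only if}\qquad
\wh c_{\la^{[N]}\mu^{[N]}}^{\,\nu^{[N]}}(a)\ne0.
\]
\end{cor}

\begin{proof}
As shown in the proof of Theorem~\ref{thm:horn}, condition (i) is
equivalent to a system of homogeneous linear inequalities. So it is
unaffected by multiplying all rows by $N$. It is invariant under
conjugation, and so the same is true for columns. Furthermore,
\[
d_{Nk+l}(\la^{[N]})=(N-l)\,d_k(\la)+l\,d_{k+1}(\la),\qquad0\le l<N,
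\]
which shows that the systems \eqref{diag} for the two triples are
equivalent.
\end{proof}

\begin{example}
Take $\la=\mu=(1^2)$ and $\nu=(2^4)$. Then $\wh c_{\la\mu}^{\,\nu}(a)=0$,
since $d_{-2}(\nu)=2$ while $d_{-2}(\la)+d_0(\mu)=1$. However,
$(2\la,2\mu,2\nu)$ is the dilation of $\big((1),(1),(2,2)\big)$ with
$N=2$, and so its polynomial is nonzero. Thus saturation fails for the
stretching of rows alone.
\end{example}

\section{Newton polytopes and specializations}\label{sec:new}

\subsection{Monomials}

List the indices $1-m,\dots,m$ in the order \eqref{order} as
$i_1\prec\dots\prec i_{2m}$, and put
\[
z_j=a_{i_{j+1}}-a_{i_j},\qquad j=1,\dots,2m-1.
\]
By \eqref{weights}, each weight of $\Si$ is a sum of consecutive $z_j$.
Hence $\wh c_\bla^{\,\nu}(a)$ is a polynomial in the $z_j$ with
nonnegative coefficients. For $J\subseteq\{1,\dots,2m-1\}$ let
$\Si_J\subseteq\Si$ be spanned by the coordinate lines whose weights
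involve only the $z_j$ with $j\in J$. Assuming that
$\wh c_\bla^{\,\nu}(a)\ne0$, let $f(J)$ be the codimension of
$D\cap\Si_J$ in $\Si_J$.

\begin{lem}\label{lem:order}
The variety $D\cap\Si_J$ is irreducible, and $f(J)$ is the minimum of
$\sum_{j\in J}n_j$ over the monomials $\prod_jz_j^{n_j}$ occurring in
$\wh c_\bla^{\,\nu}(a)$.
\end{lem}

\begin{proof}
Grade $\CC[\Si]$ by $\NN^{2m-1}$ using the weights of the coordinate
lines. The components with degrees supported on $J$ make up the subring
$\CC[\Si_J]$, and the other components make up the ideal of $\Si_J$. So
for a homogeneous ideal $\mathfrak a$, the ideal
$\mathfrak a_J=\mathfrak a\cap\CC[\Si_J]$ defines the intersection of its
zero set with $\Si_J$, and
$\init(\mathfrak a_J)=(\init\mathfrak a)_J$.

Apply this to the ideal $\pp$ of $D_\Si$, which is prime by
Theorem~\ref{thm:geo}. Then $\pp_J$ is prime, proving the first claim.
Passing to an initial ideal preserves dimension. Hence $f(J)$ is the least
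codimension of $L\cap\Si_J$ in $\Si_J$, where $L$ runs over the subspaces
in \eqref{mult}. This codimension counts the weights of $\Si/L$ which
involve only the $z_j$ with $j\in J$. That count is the least degree in
these variables of a monomial in the term of \eqref{mult} indexed by $L$.
No cancellation occurs between the terms, and the second claim follows
from \eqref{geo}.
\end{proof}

\begin{lem}\label{lem:add}
If $J_1,\dots,J_l$ are the maximal intervals of consecutive integers in
$J$, then $f(J)=f(J_1)+\dots+f(J_l)$.
\end{lem}

\begin{proof}
We have $\Si_J=\Si_{J_1}\times\dots\times\Si_{J_l}$. Take a one-parameter
subgroup of $T$ on which $z_j$ is zero for $j\in J$ and positive
otherwise, and let $W=\bigoplus_bW_b$ be its weight decomposition. A flag
$E\in\Si_J$ is fixed by this subgroup. By \eqref{slice}, its part in $W_b$
depends only on the factor of $\Si_J$ corresponding to $W_b$, and is
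constant if there is no such factor.

The flag lies in $D$ if and only if $Y\cap\Om_\nu(E)$ contains a fixed
point $y=S^{(1)}\oplus\dots\oplus S^{(p)}$. Denote the weight components
of these subspaces by $y_b$ and $S_b^{(r)}$. Whether $y$ lies in
$Y\cap\Om_\nu(E)$ depends only on the numbers
\[
\dim(S_b^{(r)}\cap V_{\le k})\qquad\text{and}\qquad\dim(y_b\cap E_k).
\]
Once these numbers are prescribed, the choices for different $b$ are
independent. Therefore $D\cap\Si_J$ is a finite union of products of
subsets of the $\Si_{J_i}$. Being closed and irreducible, it is the
closure of one of them, and so it is a product $D_1\times\dots\times D_l$.
It contains the origin, and hence $D_i=D\cap\Si_{J_i}$.
\end{proof}

We also need a theorem of Caminata, Cid-Ruiz and Conca~\cite{ccc:mp}. Let
a polynomial ring over a field be graded by $\NN^q$ so that every variable
has nonzero degree. Then the exponents in the multidegree of any
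homogeneous prime ideal form the set of bases of a discrete polymatroid.
Such a set $\mathcal B$ consists of all integer vectors with the given
total sum whose sum over each subset $J$ of coordinates is at least the
minimum of that sum on $\mathcal B$.

\begin{thm}\label{thm:newton}
Suppose that $\wh c_\bla^{\,\nu}(a)\ne0$. A monomial $\prod_jz_j^{n_j}$ of
degree $|\nu|-|\bla|$ occurs in this polynomial if and only if
\[
n_i+n_{i+1}+\dots+n_j\ge f(\{i,i+1,\dots,j\}),\qquad1\le i\le j\le2m-1.
\]
In particular, every lattice point of the Newton polytope has a positive
coefficient.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:geo}, the theorem just quoted applies to
$\wh c_\bla^{\,\nu}(a)$. By Lemma~\ref{lem:order}, its exponents are
characterized by the inequalities $\sum_{j\in J}n_j\ge f(J)$ for all $J$.
Lemma~\ref{lem:add} reduces these to the case of intervals.
\end{proof}

\subsection{The Knutson--Lederer specialization}

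Let $k_\bla^{\,\nu}$ be the value of $\wh c_\bla^{\,\nu}(a)$ at $a_i=0$
for $i>0$ and $a_i=1$ for $i\le0$. Up to a power of the equivariant
parameter and sign conventions, these nonnegative integers are the
structure constants of the homology ring of \cite{kl:kt}; see
\cite[Section~8]{lls:bs}. Denote by $\la^\flat$ the diagram left after
deleting the first $d_0(\la)$ rows of $\la$, and apply this operation to
tuples componentwise. Recall that $s=\sum_rd_0(\la^{(r)})$.

\begin{thm}\label{thm:kl}
We have $k_\bla^{\,\nu}>0$ if and only if $d_0(\nu)\le s$ and the
following three conditions hold:
\begin{itemize}
\item[(i)] $\nu$ contains a constituent of $\bla$;
\item[(ii)] $(\nu_{s+1},\nu_{s+2},\dots)$ is contained in a constituent of
$\bla^\flat$;
\item[(iii)] $(\nu'_{s+1},\nu'_{s+2},\dots)$ is contained in a constituent
of $(\bla')^\flat$.
\end{itemize}
\end{thm}

\begin{proof}
The specialization sends $z_m=a_{1-m}-a_m$ to $1$ and the other $z_j$ to
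$0$. Let $J$ be the complement of $\{m\}$, so that $\Si_J$ is given by
$\Phi=0$. By Lemma~\ref{lem:order}, $k_\bla^{\,\nu}>0$ if and only if
$\wh c_\bla^{\,\nu}(a)\ne0$ and $\Si_J\subseteq D$. This inclusion implies
$E^\circ\in D$. So by Proposition~\ref{prop:base} and
Theorem~\ref{thm:main}, $k_\bla^{\,\nu}>0$ if and only if (i) holds and
$\Si_J\subseteq D$.

By \eqref{graph}, a flag in $H\Si$ can belong to $\Fc_0$ only if $\Phi=0$.
Thus $H\Si_J$ contains a dense open subset of $\Fc_0$, and the inclusion
$\Si_J\subseteq D$ is equivalent to $\Fc_0\subseteq D$. By
Lemma~\ref{lem:split}, this means that every chain is admissible for both
$(\bla,\nu)$ and $(\bla',\nu')$.

Consider the first requirement. The case $k=0$ of \eqref{adm} reads
$d_0(\nu)\le s$; assume that it holds. The conditions \eqref{adm} on a
point $A\in\Gr(s,W_+)$ can be rewritten as
$\dim(A\cap E_{\nu'_j-j})\ge j$ for $j\le d_0(\nu)$, and those with
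$\nu'_j\le s$ are vacuous. They define a Schubert variety of codimension
$|\eta|$ and type $\eta=(\nu_{s+1},\nu_{s+2},\dots)$. The variety
$\Ac_\la$ is a Schubert variety of dimension $|\la^\flat|$ and type
$\la^\flat$. Direct sums induce the classical comultiplication of Schur
classes. Hence the homology class of
$\Ac_{\la^{(1)}}\times\dots\times\Ac_{\la^{(p)}}$ in $\Gr(s,W_+)$ is a
positive combination of the Schubert classes indexed by the constituents
$\ga$ of $\bla^\flat$.

By Kleiman's theorem~\cite{k:tg}, this product meets every translate of
the Schubert variety of type $\eta$ if and only if their classes have
nonzero product. That happens exactly when $\eta\subseteq\ga$ for some
constituent $\ga$, which is (ii). The conjugate diagrams give (iii) in the
same way.
\end{proof}

\begin{remark}
For $p=2$, conditions (ii) and (iii) are instances of (F3), by
Lemma~\ref{lem:pieri}. So they are eigenvalue problems of the form
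$C\le A+B$, while (i) is the problem \eqref{eig}.
\end{remark}

\begin{example}
For $\bla=\big((1),(1)\big)$ we have $s=2$, and the conditions leave only
$\nu=(2)$, $(1^2)$, $(2,1)$ and $(2^2)$ from the infinite list in
Example~\ref{ex:square}. For $\bla=\big((1),(l)\big)$ with $l\ge1$ and
$\nu=(n)$, condition (i) gives $n\ge l+1$ and (iii) gives $n\le l+1$. This
matches the formula
\[
\wh c_{(1)(l)}^{\,(n)}(a)=(a_0-a_{-l})(a_0-a_{-l-1})\cdots(a_0-a_{2-n})
\]
of \cite[Example~4.5]{m:cr}, in which every factor vanishes under the
specialization.
\end{example}

\begin{thebibliography}{99}

\bibitem{ary:vl}
A. Adve, C. Robichaux and A. Yong,
{\it Vanishing of Littlewood--Richardson polynomials is in P},
Comput. Complexity {\bf 28} (2019), 241--257.

\bibitem{a:if}
D. Anderson, {\it Infinite flags and Schubert polynomials},
arXiv:2105.11404.

\bibitem{ary:eh}
D. Anderson, E. Richmond and A. Yong,
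{\it Eigenvalues of Hermitian matrices and equivariant cohomology of
Grassmannians}, Compos. Math. {\bf 149} (2013), 1569--1582.

\bibitem{b:gp}
P. Belkale, {\it Geometric proofs of Horn and saturation conjectures},
J. Algebraic Geom. {\bf 15} (2006), 133--173.

\bibitem{ccc:mp}
A. Caminata, Y. Cid-Ruiz and A. Conca,
{\it Multidegrees, prime ideals, and non-standard gradings},
Adv. Math. {\bf 435} (2023), 109361.

\bibitem{cfxy:nv}
Y. Chen, N. J. Y. Fan, R. Xiong and M. Yao,
{\it Non-vanishing of single, double, and triple Schubert structure
constants}, arXiv:2608.17378.

\bibitem{f:fi}
S. Friedland, {\it Finite and infinite dimensional generalizations of
Klyachko's theorem}, Linear Algebra Appl. {\bf 319} (2000), 3--22.

\bibitem{f:em}
W. Fulton, {\it Eigenvalues of majorized Hermitian matrices and
Littlewood--Richardson coefficients},
Linear Algebra Appl. {\bf 319} (2000), 23--36.

\bibitem{g:pe}
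W. Graham, {\it Positivity in equivariant Schubert calculus},
Duke Math. J. {\bf 109} (2001), 599--614.

\bibitem{ks:ic}
M. Kalkbrener and B. Sturmfels, {\it Initial complexes of prime ideals},
Adv. Math. {\bf 116} (1995), 365--376.

\bibitem{k:tg}
S. L. Kleiman, {\it The transversality of a general translate},
Compositio Math. {\bf 28} (1974), 287--297.

\bibitem{k:sb}
A. A. Klyachko, {\it Stable bundles, representation theory and Hermitian
operators}, Selecta Math. (N.S.) {\bf 4} (1998), 419--445.

\bibitem{kl:kt}
A. Knutson and M. Lederer,
{\it A $K_T$-deformation of the ring of symmetric functions},
arXiv:1503.04070.

\bibitem{kt:hm}
A. Knutson and T. Tao, {\it The honeycomb model of $GL_n(\CC)$ tensor
products I: proof of the saturation conjecture},
J. Amer. Math. Soc. {\bf 12} (1999), 1055--1090.

\bibitem{kt:pe}
A. Knutson and T. Tao,
{\it Puzzles and (equivariant) cohomology of Grassmannians},
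Duke Math. J. {\bf 119} (2003), 221--260.

\bibitem{lls:bs}
T. Lam, S. J. Lee and M. Shimozono, {\it Back stable Schubert calculus},
Compos. Math. {\bf 157} (2021), 883--962.

\bibitem{ms:cc}
E. Miller and B. Sturmfels, {\it Combinatorial Commutative Algebra},
Graduate Texts in Mathematics 227, Springer, New York, 2005.

\bibitem{m:cr}
A. I. Molev, {\it Comultiplication rules for the double Schur functions
and Cauchy identities}, Electron. J. Combin. {\bf 16} (2009), R13.

\end{thebibliography}

\end{document}
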